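# Linear convergence of momentum methods without a minimiser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study logistic regression, maximum entropy estimation, matrix scaling, and other sums of log-sum-exp functions whose infimum need not be attained. Outside special cases, the known rates of gradient methods on these problems are sublinear. We prove that Nesterov's iteration converges linearly on every instance when its momentum equals one, and that no smaller constant momentum does so. A data-independent momentum schedule slightly above one gives a rate determined solely by the strongly convex part of the problem. A second method, based on step length operators, attains the accelerated linear rate after an explicit number of initial steps.

## 1 Introduction

Let $J_1,\dots,J_n$ be disjoint, finite, non-empty index sets. For each index $i$, let $a_i\in\mathbb R^d$ and $q_i>0$ be given. With weights $w_j>0$, we seek to minimise

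$$
f(x):=\sum_{j=1}^n w_j\log\sum_{i\in J_j}q_i e^{\langle a_i,x\rangle},\tag{P}
$$

assuming only that $f$ is bounded below. We write $\Delta:=f-\inf f$. Logistic and softmax regression, entropy maximisation, and matrix scaling all take this form; see Section 5.

For logistic regression, gradient descent converges linearly if a minimiser exists [9]. With growing step lengths, it also does so if the data are linearly separable [3]. In general, however, only a part of the data can be separated [1]. A single indicator feature seen in just one class can cause this. Then $f$ is the sum of a function that is locally strongly convex on an unknown subspace $X_0$, and a remainder that vanishes only at infinity. The former rules out long steps, while the latter calls for them. Can a gradient method, storing a few vectors and solving no linear systems, still converge linearly on every instance?

We show that it can. The iteration

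$$
y_k=2x_k-x_{k-1},\qquad x_{k+1}=y_k-\tau\nabla f(y_k),
$$

which is Nesterov's method with momentum one, converges linearly for every standard step length $\tau$. With a universal momentum schedule slightly above one, we obtain

$$
\limsup_{k\to\infty}\Delta(x_k)^{1/k}\le 1-\tau\mu .
$$

Here $\mu$ is the curvature of the strongly convex part at its minimiser. The separable part has no effect on this rate. By contrast, if there is no minimiser, then gradient descent, FISTA, and every constant momentum in $[0,1)$ fail to converge linearly.

These rates are asymptotic. We therefore also construct a method that reaches $\Delta\le\varepsilon$ in

$$
O\Bigl(\frac{\Lambda^3}{\gamma\sqrt\mu}+\frac{\log(1/\varepsilon)}{\sqrt\mu}\Bigr)
$$

passes over the data. Here $\gamma$ is the margin of the separable part. The number $\Lambda$ is linear in the norm of the minimiser of the strongly convex part, and logarithmic in the sample size and in $1/\mu$.

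Both methods treat $X_0$ and $X_0^\perp$ differently without knowing either. In the first, curvature damps the velocity on $X_0$, while on $X_0^\perp$ nothing does. The difficulty is to show that the limiting velocity increases *every* margin. For conservative Hamiltonian flows with cone potentials, results of this kind were proved by Gorni and Zampieri [11]. Our Lemma 3.1 is a discrete counterpart that tolerates coupling to $X_0$. The second method uses step length operators with different scales on a strongly convex subspace and its complement, together with a vanishing amount of added strong convexity. This technique was used by Valkonen and Pock [21] with a known projection. We replace the projection by a polynomial of the Hessian, of the kind used for clustered spectra in [2, 14].

For general data, Telgarsky [20] proved an $O(1/k)$ rate for boosting, with a matching example. Ji and Telgarsky [12] obtained $O(\log^2k/k)$ for gradient descent, and their comparison point gives $O(\log^2k/k^2)$ for Nesterov's method. Axiotis and Sviridenko [3] reach $1+\delta$ times the loss of a reference point, plus $\varepsilon$, in a number of steps proportional to $1/\delta+\log(1/\varepsilon)$. This is again sublinear when the optimal loss is positive. The recent large-step results [10, 13, 17] assume separability. For Sinkhorn's algorithm on matrices that are only asymptotically scalable, the sharp rate is $O(1/k)$ [22]. Logarithmic dependence on $\varepsilon$ is available from Newton and interior point methods [6, 7], which solve linear systems, and from cutting plane methods, whose cost grows polynomially with $d$. We know of no earlier linear rate for a gradient method on all instances of (P). For other uses of large momentum, see [15, 24].

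The paper is organised as follows. In Section 2 we split $f$ into its two parts. In Section 3 we analyse the momentum iteration, and in Section 4 we derive the accelerated method. We close with applications in Section 5. The main results are Theorem 3.1 for Algorithm 1, its converse Proposition 3.1, and Theorem 4.1 for Algorithm 2. All of them assume exact arithmetic.

## 2 The structure of the problem

### 2.1 Background

After scaling $f$ and $x$, and adding a constant to $f$, we may assume

$$
\sum_j w_j=1,\qquad \sum_{i\in J_j}q_i=1,\qquad \|a_i-a_l\|\le1\quad(i,l\in J_j).\tag{2.1}
$$

Let $J:=\bigcup_jJ_j$, let $j(i)$ denote the block containing $i$, and put $\omega:=\min_i w_{j(i)}q_i$. Let $\mathcal P$ be the set of non-negative $p\in\mathbb R^J$ that sum to one on each block. We define

$$
m(p):=\sum_{i\in J}w_{j(i)}p_ia_i,\qquad p_i(x):=\frac{q_ie^{\langle a_i,x\rangle}}{\sum_{l\in J_{j(i)}}q_le^{\langle a_l,x\rangle}}.
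$$

Then $\nabla f(x)=m(p(x))$. Moreover, $\langle\nabla^2f(x)v,v\rangle$ is the $w$-weighted sum over the blocks of the variances of $i\mapsto\langle a_i,v\rangle$ under $p(x)$. In particular, $0\le\nabla^2f\le I/4$.

We write $\|v\|_T^2:=\langle Tv,v\rangle$ and $D_F(z,y):=F(z)-F(y)-\langle\nabla F(y),z-y\rangle$. Suppose that $T$ is symmetric and positive definite, $y^+=y-T\nabla F(y)$, and $\nabla^2F\le T^{-1}$ on the segment $[y,y^+]$. Then $F(y^+)\le F(y)-\frac12\|\nabla F(y)\|_T^2$. Expanding the square gives, for every $z$, the standard estimate

$$
F(y^+)+\tfrac12\|y^+-z\|_{T^{-1}}^2\le F(z)-D_F(z,y)+\tfrac12\|y-z\|_{T^{-1}}^2.\tag{2.2}
$$

### 2.2 Partial strong convexity

The decomposition below is known for logistic regression [12, 20] and for exponential families [8]. We prove the quantitative form that we need.

As $f$ is smooth and bounded below, $\inf\|\nabla f\|=0$. By compactness, $m$ has a zero in $\mathcal P$. Let $J^0$ be the union of the supports of all such zeros. By averaging, one zero $p^0$ has support exactly $J^0$. Put $J^+:=J\setminus J^0$, $J_j^0:=J_j\cap J^0$, and $J_j^+:=J_j\cap J^+$. Let $P$ be the orthogonal projection onto

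$$
X_0:=\operatorname{span}\{a_i-a_l\mid i,l\in J_j^0,\ j=1,\dots,n\},
$$

and let $Q:=I-P$.

The vector $Qa_i$ has the same value $\bar a_j$ for all $i\in J_j^0$, and $\sum_jw_j\bar a_j=Qm(p^0)=0$. We set $b_i:=\bar a_{j(i)}-Qa_i$. Then $\|b_i\|\le1$, and

$$
Q\nabla f(x)=-\sum_{i\in J^+}w_{j(i)}p_i(x)b_i.\tag{2.3}
$$

The *margin* $M(x):=\min_{i\in J^+}\langle b_i,x\rangle$ is positively homogeneous, 1-Lipschitz, and depends only on $Qx$. If $J^+=\emptyset$, we put $M\equiv\infty$.

We split $f=g+h$, where

$$
g(x):=\sum_jw_j\log\sum_{i\in J_j^0}q_ie^{\langle a_i,x\rangle},\qquad h(x):=\sum_jw_j\log\Bigl(1+\sum_{i\in J_j^+}r_i(x)\Bigr),
$$

and $r_i(x):=q_i\big/\sum_{l\in J^0_{j(i)}}q_le^{\langle a_l-a_i,x\rangle}$. For $l\in J^0_{j(i)}$ we have $\langle a_l-a_i,x\rangle=\langle a_l-a_i,Px\rangle+\langle b_i,x\rangle$. Hence

$$
q_ie^{-\|Px\|}\le r_i(x)e^{\langle b_i,x\rangle}\le \omega^{-1}q_ie^{\|Px\|}\qquad(i\in J^+).\tag{2.4}
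$$

**Lemma 2.1.** *The following hold.*

(i) *There are $\gamma\in(0,1]$ and $u\in X_0^\perp$ with $\|u\|\le1$ and $M(u)\ge\gamma$.*

(ii) *We have $g=g\circ P$, and $g$ has a unique minimiser $\hat x$ in $X_0$. The kernel of $\hat H:=\nabla^2g(\hat x)$ is $X_0^\perp$. Let $\mu\in(0,1/4]$ be the least positive eigenvalue of $\hat H$, with $\mu:=1/4$ if $X_0=\{0\}$. Then, for $t:=\|Px-\hat x\|$,*

$$
\nabla^2g(x)\ge e^{-t}\mu P,\qquad g(x)-g(\hat x)\ge\frac\mu3\min\{t,t^2\}.\tag{2.5}
$$

(iii) *We have $\|\nabla h\|\le h$, and*

$$
\omega\log\bigl(1+e^{-\|Px\|-M(x)}\bigr)\le h(x)\le\omega^{-1}e^{\|Px\|-M(x)}.\tag{2.6}
$$

(iv) *We have $\Delta=(g-g(\hat x))+h$. The infimum of $f$ is attained if and only if $J^+=\emptyset$.*

*Proof.* (i) Otherwise $0\in\operatorname{conv}\{b_i\mid i\in J^+\}$, so $\sum_{i\in J^+}w_{j(i)}\eta_ib_i=0$ for some non-zero $\eta\ge0$. Extend $\eta$ to $J^0$ so that all its block sums vanish. Then $Qm(\eta)=0$. Every element of $X_0$ equals $m(\eta')$ for some $\eta'$ supported on $J^0$ with vanishing block sums. We may therefore arrange $m(\eta)=0$. For small $t>0$, the vector $p^0+t\eta\in\mathcal P$ then contradicts the definition of $J^0$.

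(ii) The identity $g=g\circ P$ follows from $\sum_jw_j\bar a_j=0$. If $0\ne x\in X_0$, then $i\mapsto\langle a_i,x\rangle$ is non-constant on some $J_j^0$. Thus $\nabla^2g$ is positive definite on $X_0$. Also

$$
\sum_jw_j\max_{i\in J_j^0}\langle a_i,x\rangle>\langle m(p^0),x\rangle=0,
$$

so $g$ is coercive on $X_0$.

For (2.5) we argue as in [4]. By (2.1), the softmax weights of $g$ at $x$ are at least $e^{-t}$ times those at $\hat x$. A variance is a minimum of weighted sums of squares, so $\nabla^2g(x)\ge e^{-t}\hat H$. Integrating twice gives $g(x)-g(\hat x)\ge\mu(e^{-t}-1+t)\ge\frac\mu3\min\{t,t^2\}$.

(iii) The first claim follows from $\|\nabla\log r_i\|\le1$ and $r/(1+r)\le\log(1+r)$. The bounds (2.6) follow from (2.4), using $\log(1+r)\le r$ and $\log(1+q_ir)\ge q_i\log(1+r)$.

(iv) By (i) and (2.6), $h(\hat x+tu)\to0$ as $t\to\infty$. Thus $\inf f=g(\hat x)$. Finally, $h>0$ everywhere if $J^+\ne\emptyset$, and $h\equiv0$ otherwise. ∎

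## 3 A method with fixed coefficients

### 3.1 The iteration and the effect of friction

> **Algorithm 1.** Nesterov's iteration with prescribed momentum
>
> **Require:** $f$ satisfying (2.1), a step length $\tau\in(0,4]$, and momenta $\beta_k\ge0$.
>
> 1. Choose $x_0\in\mathbb R^d$, and set $x_{-1}:=x_0$.
> 2. For $k=0,1,\dots$, set
> $$y_k:=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}:=y_k-\tau\nabla f(y_k).$$

Throughout this section, $C$ and $c$ denote positive constants that do not depend on the iteration index. The velocity $v_k:=x_k-x_{k-1}$ satisfies

$$
v_{k+1}=\beta_kv_k-\tau\nabla f(y_k).\tag{3.1}
$$

Taking $z=x_k$ in (2.2) gives

$$
\Delta(x_{k+1})+\frac{\|v_{k+1}\|^2}{2\tau}\le\Delta(x_k)+\frac{\beta_k^2\|v_k\|^2}{2\tau}-D_f(x_k,y_k).\tag{3.2}
$$

We first rule out the usual choices of momentum. The next result covers every constant $\beta_k\equiv\beta<1$, the FISTA schedule, and every scheme with $\beta_k\in[0,1]$ that resets the momentum to zero infinitely often.

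**Proposition 3.1.** *Suppose that $f$ has no minimiser, $\beta_k\in[0,1]$, and $\sum_k(1-\beta_k)=\infty$. Then $\limsup_k\Delta(x_k)^{1/k}=1$.*

*Proof.* By (3.2), both $\Delta(x_k)$ and $v_k$ are bounded. By (2.5), so is $Px_k$. Suppose that $\Delta(x_k)\le Ce^{-ck}$. Lemma 2.1(iii) shows $\log h$ to be 1-Lipschitz, so $h(y_k)\le Ce^{-ck}$. As $Q\nabla f=Q\nabla h$, (3.1) yields

$$
\|Qv_{k+1}\|\le\beta_k\|Qv_k\|+Ce^{-ck}.
$$

Since $\prod_{k\ge l}\beta_k=0$ for every $l$, we deduce $Qv_k\to0$. Hence $\|x_k\|=o(k)$. But then $\Delta(x_k)\ge h(0)e^{-\|x_k\|}=e^{-o(k)}$, a contradiction. ∎

### 3.2 A weighted energy

Put $\pi_0:=1$, $\pi_{k+1}:=\beta_k\pi_k$, and $s_k:=\pi_1+\dots+\pi_k$. For the rest of the section we assume

$$
\beta_k\ge1,\qquad\beta_k\to1,\qquad\pi_k^2=o(\log k).\tag{M}
$$

In particular, $s_k\ge k$ and $e^{C\pi_k^2}=k^{o(1)}$ for every $C$.

**Example 3.1.** The choice $\beta_k\equiv1$ satisfies (M). So does

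$$
\beta_k=\Bigl(\frac{\log(k+1+e)}{\log(k+e)}\Bigr)^{1/3},\tag{3.3}
$$

for which $\pi_k=\log^{1/3}(k+e)\to\infty$.

We multiply (3.2) by $\pi_{k+1}^{-2}$. As $\Delta\ge0$ and $\pi_{k+1}\ge\pi_k$, this gives

$$
E_{k+1}\le E_k-\frac{D_f(x_k,y_k)}{\pi_{k+1}^{2}}\qquad\text{for}\qquad E_k:=\frac1{\pi_k^{2}}\Bigl(\Delta(x_k)+\frac{\|v_k\|^2}{2\tau}\Bigr).\tag{3.4}
$$

Thus $\Delta(x_k)\le C\pi_k^2$ and $\|v_k\|+\|y_k-x_k\|\le C\pi_k$. From (2.5) and the lower bound in (2.6), we obtain

$$
\|Pz\|\le C\pi_k^2\quad\text{and}\quad M(z)\ge-C\pi_k^2\qquad(z\in\{x_k,y_k\}).\tag{3.5}
$$

For $i\in J_j^+$ we have $p_i=r_i/(1+\sum_{l\in J_j^+}r_l)$. By (2.4) and (3.5), the denominator at $y_k$ lies in $[1,e^{C\pi_k^2}]$. Therefore

$$
\bigl|\log p_i(y_k)+\langle b_i,x_k\rangle\bigr|\le C\pi_k^2\qquad(i\in J^+).\tag{3.6}
$$

### 3.3 The two subspaces

We start with the motion on $X_0^\perp$.

**Lemma 3.1.** *If (M) holds and $J^+\ne\emptyset$, then $Qx_k/s_k$ converges to a vector $\nu$ with $\sigma:=M(\nu)>0$.*

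*Proof.* Let $\nu_k:=Qv_k/\pi_k$. This sequence is bounded by (3.4). By (2.3) and (3.1),

$$
\nu_{k+1}=\nu_k+\sum_{i\in J^+}\lambda_{i,k}b_i,\qquad\lambda_{i,k}:=\frac{\tau w_{j(i)}p_i(y_k)}{\pi_{k+1}}>0.
$$

Taking the inner product with $u$ from Lemma 2.1(i) shows

$$
\gamma\sum_{k}\sum_{i\in J^+}\lambda_{i,k}\le\sup_k\|\nu_k\|<\infty.\tag{3.7}
$$

Hence $\nu_k$ has a limit $\nu$, and

$$
\nu-\nu_k=\sum_{i\in J^+}\ell_{i,k}b_i,\qquad\ell_{i,k}:=\sum_{l\ge k}\lambda_{i,l}>0.
$$

Since $Qx_k=Qx_0+\sum_{l=1}^k\pi_l\nu_l$, we have $Qx_k/s_k\to\nu$. By (3.5), $M(\nu)\ge0$. It remains to show that

$$
J^*:=\{i\in J^+\mid\langle b_i,\nu\rangle=0\}
$$

is empty.

For $i\in J^+\setminus J^*$, the estimate (3.6) gives $\lambda_{i,k}\le Ce^{-ck}$. The numbers $e_k:=\pi_k\sum_{i\in J^+\setminus J^*}\ell_{i,k}$ are therefore summable.

Fix $N$, and pass to a frame that moves with the limiting velocity:

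$$
z_k:=Qx_k-s_k\nu+tu,\qquad t:=C\pi_N^2/\gamma,
$$

with $C$ from (3.5). Then $\langle b_i,z_k\rangle\ge0$ for all $i\in J^*$ and $k\le N$. Moreover,

$$
z_{k-1}=z_k+\pi_k\sum_{i\in J^+}\ell_{i,k}b_i.
$$

The terms with $i\in J^*$ have non-negative inner product with $z_k$, so adding them cannot decrease the norm. The other terms have total norm at most $e_k$. Thus $\|z_k\|\le\|z_{k-1}\|+e_k$ for $1\le k\le N$, and

$$
\|z_N\|\le\|z_0\|+\sum_ke_k\le C\pi_N^2,
$$

with $C$ independent of $N$.

If some $i\in J^*$ existed, we would have $\langle b_i,x_N\rangle\le\langle b_i,z_N\rangle\le C\pi_N^2$ for every $N$. By (3.6) and (M), then $\lambda_{i,N}\ge N^{-o(1)}$. This contradicts (3.7). ∎

Combining the lemma with (2.6), (3.5), and (3.6), we obtain

$$
h(x_k)+h(y_k)+\|\nu_{k+1}-\nu_k\|\le e^{-(\sigma-o(1))s_k}.\tag{3.8}
$$

If $J^+=\emptyset$, the left-hand side vanishes, and we set $\sigma:=\infty$.

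We now turn to $X_0$. Here we have to show that the curvature of $g$ outweighs the growth of $\pi_k$.

**Lemma 3.2.** *If (M) holds, then $Px_k\to\hat x$.*

*Proof.* Let

$$
W_k:=\frac1{\pi_k^{2}}\Bigl(g(x_k)-g(\hat x)+\frac{\|Pv_k\|^2}{2\tau}\Bigr).
$$

Then $E_k-W_k=\pi_k^{-2}h(x_k)+\|\nu_k\|^2/(2\tau)$. By (3.8), the increments of this sequence are $O(e^{-ck})$. Since $\|\nabla h\|\le h$, also $D_h(x_k,y_k)=O(e^{-ck})$.

By (2.5) and (3.5), $g$ is strongly convex with factor $\mu_k:=\mu e^{-C\pi_k^2}=k^{-o(1)}$ on a ball in $X_0$ containing $\hat x$, $Px_k$, and $Py_k$. As $\beta_k\ge1$, we get $D_g(x_k,y_k)\ge\frac{\mu_k}2\|Pv_k\|^2$. Thus (3.4) implies

$$
W_{k+1}\le W_k-\frac{\mu_k}{2\pi_{k+1}^2}\|Pv_k\|^2+O(e^{-ck}).\tag{3.9}
$$

On the other hand, (3.1) gives $\tau\nabla g(y_k)=\beta_kPv_k-Pv_{k+1}+O(e^{-ck})$. We also have

$$
\|\nabla g(x_k)-\nabla g(y_k)\|\le C\|Pv_k\|,\qquad g(x_k)-g(\hat x)\le\frac{\|\nabla g(x_k)\|^2}{2\mu_k}.
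$$

Consequently

$$
W_k\le C\mu_k^{-1}\bigl(\|Pv_k\|^2+\|Pv_{k+1}\|^2\bigr)+O(e^{-ck}).\tag{3.10}
$$

We add two consecutive instances of (3.9) and apply (3.10). The resulting relative decrease is $k^{-o(1)}$, which eventually exceeds $2/(k+2)$. For all large $k$, therefore,

$$
W_{k+2}\le\frac{k}{k+2}W_k+O(e^{-ck}).
$$

It follows that $kW_k$ is bounded. Hence $g(x_k)-g(\hat x)\le\pi_k^2W_k\to0$, and (2.5) proves the claim. ∎

### 3.4 Linear convergence

**Theorem 3.1.** *Let $f$ in (P) be bounded below and satisfy (2.1). Let $\tau\in(0,4]$, assume (M), and put $\pi_\infty:=\lim_k\pi_k\in[1,\infty]$. From every initial point, Algorithm 1 satisfies*

$$
\limsup_{k\to\infty}\Delta(x_k)^{1/k}\le\max\{1-\tau\mu,\ e^{-\sigma\pi_\infty}\}<1.\tag{3.11}
$$

*In particular, the choice $\beta_k\equiv1$ converges linearly, and the choice (3.3) gives*

$$
\limsup_{k\to\infty}\Delta(x_k)^{1/k}\le1-\tau\mu.
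$$

**Remark 3.1.** By Proposition 3.1, the only constant momentum in $[0,1]$ that converges linearly on an instance without a minimiser is $\beta=1$.

**Remark 3.2.** Gradient descent on $g$ alone, which would require knowing $J^0$, has worst-case asymptotic factor $(1-\tau\mu)^2$ in function values. The schedule (3.3) thus loses at most a factor of two in the asymptotic iteration count. The theorem gives no bound on when this rate sets in.

*Proof of Theorem 3.1.* Let $\xi_k:=Px_k-\hat x$. By Lemma 3.2, both $\xi_k$ and $Py_k-\hat x$ tend to zero. We may therefore write $\nabla g(y_k)=H_k(Py_k-\hat x)$, where the averaged Hessians $H_k$ converge to $\hat H$. On $X_0$, the iteration reads

$$
\xi_{k+1}=(I-\tau H_k)\bigl((1+\beta_k)\xi_k-\beta_k\xi_{k-1}\bigr)+O(h(y_k)).
$$

This is a perturbed linear recursion for $(\xi_k,\xi_{k-1})\in X_0^2$, and its matrices converge. The eigenvalues of the limit matrix solve

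$$
z^2-2az+a=0,
$$

where $a\in[0,1-\tau\mu]$ is an eigenvalue of $I-\tau\hat H$ on $X_0$. These roots have modulus $\sqrt a$.

Given $\rho>\sqrt{1-\tau\mu}$, there is consequently a norm on $X_0^2$ in which all but finitely many of the matrices have operator norm at most $\rho$. Since $s_k/k\to\pi_\infty$, we deduce from (3.8) that

$$
\limsup_k\|\xi_k\|^{1/k}\le\max\{\sqrt{1-\tau\mu},\ e^{-\sigma\pi_\infty}\}.
$$

Finally, $\Delta(x_k)\le\|\xi_k\|^2/8+h(x_k)$. Another use of (3.8) proves (3.11). ∎

## 4 Step length operators and an accelerated rate

We now derive an explicit bound, and improve $\mu$ to $\sqrt\mu$. In this section, $\gamma$ and $\mu$ may be any known positive lower bounds for the constants in Lemma 2.1. We also assume that we know a number

$$
\Lambda\ge1+\|\hat x\|+\log\frac1{\omega\mu}.\tag{4.1}
$$

Note that $\Lambda>2$. A *pass* is one evaluation of $\nabla f$ or one Hessian–vector product. Each takes a constant number of products with the matrix of the $a_i$ and its transpose.

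The method has two phases. The first reaches a fixed accuracy that forces all margins to be positive. The second multiplies this point by a scalar, and then repairs its component in $X_0$.

### 4.1 Comparison of Hessians

Let $\hat p\in\mathcal P$ consist of the softmax weights of $g$ at $\hat x$, extended by zero to $J^+$. Since $m(\hat p)=\nabla g(\hat x)=0$, expanding the logarithms shows

$$
\Delta(x)=\sum_{i\in J^0}w_{j(i)}\hat p_i\log\frac{\hat p_i}{p_i(x)}.\tag{4.2}
$$

In particular, $\Delta(0)\le\log(1/\omega)\le\Lambda$.

The next lemma extends to general data the bound of the Hessian by the loss that is used for separable data in [3, 12].

**Lemma 4.1.** *For every $x\in\mathbb R^d$,*

$$
\nabla^2f(x)\le2\hat H+2\Delta(x)I\quad\text{and}\quad\hat H\le2\nabla^2f(x)+2\Delta(x)I.
$$

*Proof.* Fix a unit vector $v$ and a block, and put $t_i:=\langle a_i,v\rangle$. Let $p$ and $p'$ be probability vectors on this block, and let $\bar t$ be the mean of $t$ under $p'$. We have $|t_i-\bar t|\le1$ and $p_i\le2p_i'+2(\sqrt{p_i}-\sqrt{p_i'})^2$. Therefore

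$$
\operatorname{Var}_pt\le\sum_ip_i(t_i-\bar t)^2\le2\operatorname{Var}_{p'}t+2\sum_i\bigl(\sqrt{p_i}-\sqrt{p'_i}\bigr)^2.
$$

The last sum is symmetric in $p$ and $p'$. It is bounded by their Kullback–Leibler divergence in either order. We apply this to $p(x)$ and $\hat p$ in both orders, sum over the blocks, and use (4.2). ∎

### 4.2 A polynomial step length operator

For $R\ge1$ and $\delta>0$, define

$$
F_\delta:=\Delta+\frac{\delta}{8R^2}\|\cdot\|^2.
$$

Its gradient is computable without knowing $\inf f$. We will decrease $\delta$ geometrically, as is done for Newton's method in [16].

Suppose that $F_\delta(x)\le\delta$, and let $A:=\nabla^2f(x)+\delta I$. Lemma 4.1 gives

$$
\tfrac12\hat H\le A\le2\hat H+3\delta I.\tag{4.3}
$$

By the Courant–Fischer theorem, the $\dim X_0^\perp$ smallest eigenvalues of $A$ lie in $[\delta,3\delta]$. The others lie in $[\alpha,\bar\alpha]$, where

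$$
\alpha:=\max\{\mu/2,\delta\},\qquad\bar\alpha:=1+3\delta.
$$

Let $\chi$ be the Chebyshev polynomial for $[\alpha,\bar\alpha]$, normalised by $\chi(0)=1$, of degree $N:=\lceil\mu^{-1/2}\log(\bar\alpha/\delta)\rceil$. We define

$$
T:=\frac1{20}A^{-1}\Bigl(I-\bigl(I-\tfrac1{3\delta}A\bigr)\chi(A)\Bigr).\tag{4.4}
$$

This is a polynomial in $A$. To compute $Tr$, take $N$ Chebyshev iterations for $Ae=r$ from zero, and return $\frac1{20}\bigl(e+(r-Ae)/(3\delta)\bigr)$. This needs $O(N)$ passes and a constant number of vectors.

**Lemma 4.2.** *Suppose that $F_\delta(x)\le\delta$, and put $\theta:=1/(60R)$. Then $T$ is positive definite, and*

$$
\theta^2T^{-1}\le\nabla^2F_\delta\le T^{-1}\qquad\text{on}\quad\Omega:=\{F_\delta\le3\delta\}.
$$

*Proof.* We have $|\chi|\le1$ on $[0,\bar\alpha]$. Also $\bar\alpha/\alpha\le2/\mu+3\le4/\mu$. On $[\alpha,\bar\alpha]$, the usual Chebyshev estimate therefore gives

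$$
|\chi|\le2e^{-2N\sqrt{\alpha/\bar\alpha}}\le2e^{-N\sqrt\mu}\le2\delta/\bar\alpha.
$$

The factor $|1-t/(3\delta)|$ is at most $2/3$ on $[\delta,3\delta]$, and at most $\bar\alpha/(3\delta)$ on $[\alpha,\bar\alpha]$. Thus $|(1-t/(3\delta))\chi(t)|\le2/3$ on the spectrum of $A$. It follows that

$$
12A\le T^{-1}\le60A.
$$

Let $z\in\Omega$, so that $\Delta(z)\le3\delta$. Lemma 4.1, (4.3), and $\delta I\le A$ give

$$
\nabla^2F_\delta(z)\le2\hat H+7\delta I\le12A
$$

and

$$
A\le2\hat H+3\delta I\le4\nabla^2f(z)+15\delta I\le60R^2\nabla^2F_\delta(z).
$$

The claim follows. ∎

### 4.3 One stage

Starting from $x_0=x_{-1}=x$, we perform the updates

$$
y_k:=x_k+\frac{1-\theta}{1+\theta}(x_k-x_{k-1}),\qquad x_{k+1}:=y_k-T\nabla F_\delta(y_k).\tag{4.5}
$$

The contraction estimate for (4.5) is Nesterov's [18]. We repeat its proof, as Lemma 4.2 only applies on $\Omega$.

**Lemma 4.3.** *If $F_\delta(x)\le\delta$ and $k\ge125R$, then $F_\delta(x_k)\le\min F_\delta+\delta/4$.*

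*Proof.* Write $F:=F_\delta\ge0$ and $v_k:=x_k-x_{k-1}$. Unmarked norms in this proof are those of $T^{-1}$.

Suppose that $F(y)\le2\delta$. As long as the segment from $y$ to $y-T\nabla F(y)$ stays in $\Omega$, Lemma 4.2 gives $F\le F(y)$ on it. It therefore never reaches the level $3\delta$. Hence (2.2) holds at $y$, and $\frac12\|\nabla F(y)\|_T^2\le F(y)$.

We show by induction that $F(x_k)+\frac12\|v_k\|^2\le\delta$. This holds for $k=0$. Assume it for $k$. As long as the segment from $x_k$ to $y_k$ stays in $\Omega$, we have on it

$$
F\le F(x_k)+\|\nabla F(x_k)\|_T\|v_k\|+\tfrac12\|v_k\|^2\le2F(x_k)+\|v_k\|^2\le2\delta.
$$

Thus $F(y_k)\le2\delta$. Now (2.2) with $z=x_k$ completes the induction.

The minimiser $x^*$ of $F$ also lies in the convex set $\Omega$. Put $\zeta_k:=x_{k-1}+v_k/\theta$ and $z:=(1-\theta)x_k+\theta x^*$. Direct calculation gives

$$
x_{k+1}-z=\theta(\zeta_{k+1}-x^*),\qquad y_k-z=\theta\bigl((1-\theta)(\zeta_k-x^*)+\theta(y_k-x^*)\bigr).
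$$

The expression $F(z)-D_F(z,y_k)$ is affine in $z$. By Lemma 4.2, it is therefore at most

$$
(1-\theta)F(x_k)+\theta F(x^*)-\tfrac{\theta^3}2\|y_k-x^*\|^2.
$$

We insert these facts into (2.2) and use the convexity of the squared norm. This gives $V_{k+1}\le(1-\theta)V_k$ for

$$
V_k:=F(x_k)-F(x^*)+\tfrac{\theta^2}2\|\zeta_k-x^*\|^2.
$$

Finally, $V_0\le2(F(x_0)-F(x^*))\le2\delta$, and $(1-\theta)^{125R}\le e^{-125/60}<1/8$. ∎

### 4.4 The complete method

The second phase starts with a rescaling of the iterate, a device used for separable data in [23]. It then runs projected FISTA on a sequence of balls. We need the following case of [5, Theorem 10.34]. If $f$ is convex with $\frac14$-Lipschitz gradient, then $N$ iterations with step length $4$, started at the centre of a closed ball $B$ of radius $\rho$, return $z\in B$ with

$$
f(z)\le\min_Bf+\frac{\rho^2}{2N^2}.\tag{4.6}
$$

> **Algorithm 2.** Accelerated method with step length operators
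>
> **Require:** $f$ satisfying (2.1), the bounds $\gamma$, $\mu$, and $\Lambda$, and $\varepsilon\in(0,1)$.
>
> 1. Set $R:=15\Lambda/\gamma$, $x:=0$, and $\delta:=\Lambda$.
> 2. While $\delta>e^{-10\Lambda}$: define $T$ at $x$ by (4.4), replace $x$ by the result of $\lceil125R\rceil$ iterations of (4.5), and halve $\delta$.
> 3. Set $\rho_0:=\Lambda+\log(1/\varepsilon)$, $\rho_l:=2^{1-l}$ for $l\ge1$, and $z_0:=(\rho_0/\Lambda)x$.
> 4. For $l=0,1,\dots$, while $\rho_l^2>\varepsilon$: compute $z_{l+1}$ by $\lceil2\rho_l/(\rho_{l+1}\sqrt\mu)\rceil$ iterations of projected FISTA on the ball with centre $z_l$ and radius $\rho_l$.
> 5. Return the last $z_l$.

**Theorem 4.1.** *Let $f$ in (P) be bounded below and satisfy (2.1). For every $\varepsilon\in(0,1)$, Algorithm 2 returns a point $z$ with $\Delta(z)\le\varepsilon$ after at most*

$$
C\Bigl(\frac{\Lambda^3}{\gamma\sqrt\mu}+\frac{\log(1/\varepsilon)}{\sqrt\mu}\Bigr)\tag{4.7}
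$$

*passes, where $C$ is a universal constant. It stores a constant number of vectors.*

**Remark 4.1.** The second term in (4.7) is the usual cost of Nesterov's method on a smooth $\mu$-strongly convex function. The absence of a minimiser only adds a term independent of $\varepsilon$. We do not claim that this term is optimal.

**Remark 4.2.** The algorithm performs a predetermined finite number of continuous operations, and the proof gives $\Delta(z)\le\varepsilon/12$. The Hessian–vector products may therefore be replaced by sufficiently fine difference quotients of $\nabla f$. The bound (4.7) then counts gradient evaluations only.

*Proof of Theorem 4.1.* We first show that Step 2 maintains $F_\delta(x)\le\delta$. Initially this holds by (4.2). The point $x^\circ:=\hat x+(14\Lambda/\gamma)u$ has norm at most $R$. Whenever $\delta>e^{-10\Lambda}$, (2.6) and (4.1) give

$$
\Delta(x^\circ)=h(x^\circ)\le e^{-13\Lambda}\le\delta/8.
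$$

Hence $\min F_\delta\le\delta/4$. By Lemma 4.3, the new point $x$ satisfies $F_{\delta/2}(x)\le F_\delta(x)\le\delta/2$, as required.

After Step 2 we thus have $\Delta(x)\le e^{-10\Lambda}\le\mu/3$. By (2.5), $\|Px-\hat x\|\le1$. Since $e^{-10\Lambda}/\omega\le1$ and $e^t-1\le2t$ on $[0,1]$, the lower bound in (2.6) gives

$$
e^{-M(x)}\le2\omega^{-1}e^{1+\|\hat x\|-10\Lambda}\le2\mu e^{-9\Lambda}\le e^{-9\Lambda}.
$$

The point $z_0$ of Step 3 consequently satisfies

$$
M(z_0)\ge9\rho_0,\qquad\|Pz_0-\hat x\|\le\frac{\rho_0}{\Lambda}(1+\|\hat x\|)\le\rho_0.
$$

The radii in Step 4 sum to at most $\rho_0+2\le2\rho_0$. As $M$ is 1-Lipschitz, $M(z_l)\ge7\rho_0$ for every $l$. Moreover, every $z_{l+1}$ that is computed has $\rho_{l+1}^2>\varepsilon/4$. Using (2.6) and $e^{-\rho_0}\le\mu\varepsilon$, we find

$$
\Delta(\hat x+Qz_l)\le e^{\Lambda-7\rho_0}\le e^{-5}\mu\varepsilon\le\frac{\mu\rho_{l+1}^2}6.
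$$

Suppose inductively that $\|Pz_l-\hat x\|\le\rho_l$. Then $\hat x+Qz_l$ belongs to the ball of round $l$. By (4.6),

$$
\Delta(z_{l+1})\le\frac{\mu\rho_{l+1}^2}6+\frac{\mu\rho_{l+1}^2}8\le\frac{\mu\rho_{l+1}^2}3.
$$

Since $\rho_{l+1}\le1$, (2.5) yields $\|Pz_{l+1}-\hat x\|\le\rho_{l+1}$. This completes the induction. At termination, $\Delta(z)\le\mu\varepsilon/3\le\varepsilon/12$.

It remains to count the passes. Step 2 has $O(\Lambda)$ stages of $O(\Lambda/\gamma)$ iterations, and each application of $T$ costs $O(\Lambda/\sqrt\mu)$. The first round of Step 4 costs $O(\rho_0/\sqrt\mu)$. Each of the remaining $O(1+\log(1/\varepsilon))$ rounds costs $O(1/\sqrt\mu)$. Adding these proves (4.7). ∎

## 5 Examples from statistics and matrix scaling

### 5.1 Logistic and softmax regression

Let $\phi_1,\dots,\phi_n$ be feature vectors multiplied by their labels $\pm1$, with $\|\phi_j\|\le1$. Up to an additive constant, the logistic risk

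$$
\frac1n\sum_{j=1}^n\log\bigl(1+e^{-\langle\phi_j,x\rangle}\bigr)
$$

is (P) with blocks $\{0,-\phi_j\}$, $q_i=1/2$, and $w_j=1/n$. The set $J^+$ corresponds to the maximal separable subset of [12], and $X_0$ is spanned by the other samples. We may take $\gamma$ to be the maximal margin of the separable subset in $X_0^\perp$.

The risk is non-negative, so both theorems apply to every data set. In (4.7), we may take

$$
\Lambda=1+\|\hat x\|+\log(2n/\mu).
$$

For softmax regression, let $\phi_j(y)$ be the feature vector of sample $j$ with label $y$, and let $t_j$ be its target distribution. The cross-entropy is (P) with

$$
a_{j,y}=\phi_j(y)-\sum_{y'}t_j(y')\phi_j(y').
$$

It is again bounded below. This covers hard and soft labels, as well as conditional random fields with finitely many configurations.

### 5.2 Entropy maximisation

Take $n=1$ and $a_i=\phi_i-\eta$, for a prescribed mean $\eta\in\operatorname{conv}\{\phi_i\}$. Then (P) is an unconstrained geometric program. It is dual to finding the distribution with mean $\eta$ that is closest to $q$ in relative entropy, and this distribution is $\hat p$.

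The infimum is not attained when $\eta$ lies on the relative boundary of the polytope [6]. By (4.2) and Theorem 3.1, the distributions $p(x_k)$ nevertheless converge linearly to $\hat p$ in relative entropy.

### 5.3 Matrix scaling

Let $K$ be a non-negative matrix without zero rows. Let $w$ and $c$ be positive probability vectors of prescribed row and column sums, and put

$$
f(x)=\sum_jw_j\log\sum_iK_{ji}e^{x_i}-\langle c,x\rangle.
$$

Multiply column $i$ of $K$ by $e^{x_i}$, and then normalise the rows to have sums $w$. If $c(x)$ denotes the resulting column sums, then $\nabla f(x)=c(x)-c$.

The function $f$ is bounded below exactly when some non-negative matrix supported within the support of $K$ has the prescribed sums. This is asymptotic scalability; see [19]. Within a block, the vectors $a_i$ are at distance at most $\sqrt2$, so the step length $4$ under (2.1) corresponds to step length $2$ here. By Theorem 3.1, the iteration

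$$
y_k=2x_k-x_{k-1},\qquad x_{k+1}=y_k-2\bigl(c(y_k)-c\bigr)
$$

converges linearly in value for every asymptotically scalable matrix. Since $\|\nabla f\|^2\le\Delta$, the error in the column sums also decays linearly. Each iteration takes one product with $K$ and one with its transpose, the same as a Sinkhorn sweep.
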